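\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Gelfand transforms and holomorphic retracts]{Isometric Gelfand transforms and holomorphic retracts of convex domains}
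\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the subsets of a bounded domain in $\bC^d$ from which bounded holomorphic functions extend with no increase in norm. The corresponding quotients of $H^\infty$ have isometric Gelfand transforms. For strongly linearly convex domains with $C^2$ boundary, in every dimension, we prove that a relatively polynomially convex set has this property if and only if it is a holomorphic retract. The main step is that every closed totally geodesic subset is the range of a holomorphic retraction with affine fibres. For strictly convex domains the answer is the opposite one: we construct such a domain in $\bC^3$ with a linear slice that has the extension property and is not a retract. The Gelfand transform of the resulting quotient is isometric but not completely isometric. This settles the higher-dimensional cases of two theorems of Kosi\'nski and McCarthy.
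\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Since the work of Sarason \cite{sarason}, interpolation on the unit disc $\bD$ has been understood as the problem of computing norms in quotients of $H^\infty(\bD)$. These norms are usually larger than the supremum of the data. Indeed, by the Schwarz lemma, a function with values $0$ and $1$ at the points $0$ and $1/2$ has norm at least $2$. In several variables the two quantities may well agree, and one can ask what geometry lies behind this.

Let $\Omega\subset\bC^d$ be a bounded domain and let $V\subset\Omega$ be non-empty. A function on $V$ is called holomorphic if it is locally the restriction of a holomorphic function. The set $V$ has the \emph{extension property} if each bounded holomorphic function on $V$ extends to an element of $H^\infty(\Omega)$ with the same supremum norm. Requiring this only of polynomials gives the \emph{polynomial extension property}, and requiring it of matrix-valued functions gives the \emph{complete extension property}. It is customary to assume that $V$ is \emph{relatively polynomially convex}, that is, $\widehat V\cap\Omega=V$, where $\widehat V$ is the polynomially convex hull of $\ol V$.

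There is one obvious source of examples. We call $V$ a \emph{retract} if there is a holomorphic map $R:\Omega\to V$ fixing each point of $V$, and in that case $f\circ R$ extends $f$. Whether there are other examples is a question going back to Rudin \cite[Section 7.5]{rudin1969}. Agler and McCarthy \cite{AM} showed that there are none in the bidisc. Agler, Lykova and Young \cite{ALY} found some in the symmetrized bidisc, which is not convex. Kosi\'nski and McCarthy \cite{KM} proved that a relatively polynomially convex set with the polynomial extension property is a retract in each of the following cases:
\begin{enumerate}[{\rm (a)}]
\item $\Omega$ is a Euclidean ball;
\item $d=2$ and $\Omega$ is strongly linearly convex with $C^3$ boundary;
\item $d=2$ and $\Omega$ is strictly convex, meaning convex with no segment in its boundary.
\end{enumerate}
For domains as in (b) or (c) with $d\geq3$, they obtained the weaker conclusion that $V$ is \emph{totally geodesic}: it contains the complex geodesic through any two of its points. This suffices when $d=2$, since $V$ is then a point, the whole domain, or a single geodesic, and a geodesic is a retract by Lempert's theorem \cite{lempert1981,lempert1984}. To our knowledge, sets of intermediate dimension have remained undecided in both cases. We refer to \cite{AKM1,KZ} for the state of the problem, and to \cite{KMtri,KMpoly} for recent work on the polydisc.

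Our formulation in terms of Gelfand transforms comes from Clou\^atre and Timko \cite{CT}, who studied quotients of complete Nevanlinna--Pick multiplier algebras (see also \cite{kojin}). Their idea is that an isometric Gelfand transform is a rigidity condition to be tested at the boundary. Norms must then be computed by characters lying over peak points, and this is hard to reconcile with extremal behaviour at interior zeros of the ideal. The extension property makes the Gelfand transform of a quotient of $H^\infty(\Omega)$ isometric, and the proof of Theorem \ref{T:gelfand} also tests this condition at the boundary. Our main tool is Lempert's theory.

The paper is arranged as follows. Section \ref{S:prelim} contains background material. In Section \ref{S:geod}, we show that an isometric Gelfand transform forces $V$ to be a totally geodesic submanifold. This is essentially due to \cite{KM}; we give proofs that only need a $C^2$ boundary. In Section \ref{S:retract}, we pass to the boundary a second time, now with the infinitesimal variations of the geodesics in $V$. The outcome extends Lempert's theorem from discs to submanifolds of any dimension (Theorem \ref{T:retract}).

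\begin{theorem}\label{T:main1}
Let $\Omega\subset\bC^d$ be a bounded strongly linearly convex domain with $C^2$ boundary. Let $V\subset\Omega$ be non-empty, relatively closed and totally geodesic. Then, there is a holomorphic retraction of $\Omega$ onto $V$ whose fibres are intersections of $\Omega$ with affine subspaces.
\end{theorem}

This removes the restriction on the dimension in (b) (Corollary \ref{C:main}).

\begin{theorem}\label{T:main2}
Let $\Omega\subset\bC^d$ be a bounded strongly linearly convex domain with $C^2$ boundary. Let $V\subset\Omega$ be non-empty and relatively polynomially convex. The following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The set $V$ has the polynomial extension property.
\item The set $V$ is totally geodesic.
\item The set $V$ is a retract of $\Omega$.
\item The set $V$ has the complete extension property.
\end{enumerate}
\end{theorem}

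In Section \ref{S:example}, we show that the restriction on the dimension in (c) cannot be removed (Corollary \ref{C:example}). We write $\bB$ for the Euclidean unit ball of $\bC^2$.

\begin{theorem}\label{T:main3}
For each $d\geq3$ there is a strictly convex norm on $\bC^d$, with open unit ball $\Omega$, such that $V=\Omega\cap(\bC^2\times\{0\})$ equals $\bB\times\{0\}$ and the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item The set $V$ has the extension property.
\item The set $V$ does not have the complete extension property. In particular, it is not a retract of $\Omega$.
\end{enumerate}
\end{theorem}

Agler, Kosi\'nski and McCarthy \cite{AKM2} proved that the extension property implies the complete one when $V$ consists of two crossing discs. Theorem \ref{T:main3} shows that this implication is false in general.

\section{Quotient algebras, linear convexity and complex geodesics}\label{S:prelim}

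We write $x\cdot y=\sum_jx_jy_j$ and $\ip{x,y}=x\cdot\ol y$, and we let $|x|$ be the Euclidean norm. The unit circle is $\bT$. The notation $a\lesssim b$ means that $a\leq Cb$ for a constant $C$.

\subsection{Quotients and their Gelfand transforms}\label{SS:quot}

Let $\Omega$ be a bounded domain with polynomially convex closure and let $V\subset\Omega$ be non-empty. Let $\fa_V\subset H^\infty(\Omega)$ be the ideal of functions vanishing on $V$. We give $\M_V=H^\infty(\Omega)/\fa_V$ its quotient matrix norms, which are attained by Montel's theorem. Let $\A_V\subset\M_V$ be the closure of the polynomials. Evaluating at the coordinate functions identifies the character space of $\A_V$ with a compact polynomially convex set $X_V$, and $V\subset X_V\subset\ol\Omega$. The Gelfand transform of $\A_V$ is isometric precisely when
\[
\|q+\fa_V\|=\max_{X_V}|q|
\]
for every polynomial $q$. The polynomial extension property says that $\|q+\fa_V\|=\sup_V|q|$. It is therefore equivalent to the Gelfand transform of $\A_V$ being isometric, together with the equality $X_V=\widehat V$.

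\subsection{Strongly linearly convex domains}\label{SS:lempert}

Let $d\geq2$ and let $\Omega=\{r<0\}\subset\bC^d$ be a bounded domain with a defining function $r$ of class $C^2$. Put $N=(\partial r/\partial z_1,\ldots,\partial r/\partial z_d)$, so that $dr(\zeta)X=2\re(X\cdot N(\zeta))$. The domain is \emph{strongly linearly convex} if, for each $\zeta\in\partial\Omega$, the real Hessian $\Hess_\zeta$ of $r$ is positive definite on the complex tangent space $\{X:X\cdot N(\zeta)=0\}$. Equivalently, there are $c,C>0$ such that
\begin{equation}\label{Eq:hess}
\Hess_\zeta(X)\geq c|X|^2-C|X\cdot N(\zeta)|^2,\quad \zeta\in\partial\Omega,\ X\in\bC^d.
\end{equation}
All strongly convex domains are of this type. \emph{From here until the end of Section \ref{S:retract}, $\Omega$ denotes such a domain.} It is known (see \cite[Chapter 2]{APS} and \cite{KW}) that $\ol\Omega$ is polynomially convex and that
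\begin{equation}\label{Eq:peak}
(x-\zeta)\cdot N(\zeta)\neq0,\quad \zeta\in\partial\Omega,\ x\in\ol\Omega\setminus\{\zeta\}.
\end{equation}

The Carath\'eodory metric and the M\"obius distance are
\[
\gamma(z;v)=\sup|F'(z)v|,\qquad c^*(z,x)=\sup|F(x)|,
\]
where $F:\Omega\to\bD$ runs over the holomorphic functions with $F(z)=0$. Both are locally Lipschitz by Cauchy's estimates. A \emph{geodesic} is a holomorphic map $\phi:\bD\to\Omega$ with a holomorphic left inverse $\Omega\to\bD$. The next result is due to Lempert \cite{lempert1984}. A detailed proof covering $C^2$ boundaries is given in \cite{KW}.

\begin{theorem}\label{T:lempert}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item Two distinct points of $\Omega$ lie on a geodesic, which is unique up to automorphisms of $\bD$. For $z\in\Omega$ and $v\neq0$, there is a unique geodesic $\phi_{z,v}$ with $\phi_{z,v}(0)=z$ and $\phi_{z,v}'(0)=v/\gamma(z;v)$.

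\item Every geodesic $\phi$ extends continuously to $\ol\bD$, with $\phi(\bT)\subset\partial\Omega$. There are a continuous function $p>0$ on $\bT$ and a continuous map $\wt\phi:\ol\bD\to\bC^d$, holomorphic on $\bD$, such that $\phi'\cdot\wt\phi=1$ on $\bD$ and
\[
\wt\phi(\tau)=\tau p(\tau)N(\phi(\tau)),\quad\tau\in\bT.
\]
For $x\in\Omega$, the function $\tau\mapsto(x-\phi(\tau))\cdot\wt\phi(\tau)$ has exactly one zero $L_\phi(x)$ in $\bD$, counted with multiplicity. The function $L_\phi$ is a holomorphic left inverse of $\phi$.

\item If $\phi(0)$ stays in a compact subset of $\Omega$, then $\phi$, $p$ and $1/p$ stay bounded in the H\"older class $C^{1/2}$.
\end{enumerate}
\end{theorem}

We recall why the bounds in (iii) are uniform. The standard estimates $\gamma(x;v)\gtrsim|v|\dist(x,\partial\Omega)^{-1/2}$ and $\dist(\phi(\tau),\partial\Omega)\lesssim1-|\tau|$ give $|\phi'(\tau)|\lesssim(1-|\tau|)^{-1/2}$, which bounds $\phi$. The function $\tau^{-1}(\phi-\phi(0))\cdot\wt\phi$ has no zeros, equals $1$ at the origin, and equals $p\,(\phi-\phi(0))\cdot N(\phi)$ on $\bT$. Privalov's theorem, applied to its logarithm, then bounds $\log p$.

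We now record some consequences. By (ii), the map
\begin{equation}\label{Eq:u}
u_\phi=\frac{\phi-\phi(0)}{(\phi-\phi(0))\cdot\wt\phi}
\end{equation}
is holomorphic on $\bD$ and continuous on $\ol\bD$, with $u_\phi\cdot\wt\phi=1$ and $u_\phi(0)=\phi'(0)$. By (iii) and \eqref{Eq:peak}, it is uniformly bounded while $\phi(0)$ stays in a compact set. The \emph{dual map} $\wt\phi$ is unique, since pairing a second one with $u_\phi$ gives a holomorphic function that is real on $\bT$ and equals $1$ at the origin. Hence, for an automorphism $\mu$ of $\bD$,
\begin{equation}\label{Eq:cov}
\wt{\phi\circ\mu}=(\wt\phi\circ\mu)/\mu'.
\end{equation}
Implicit differentiation gives $L_\phi'(\phi(0))v=v\cdot\wt\phi(0)$, so that
\begin{equation}\label{Eq:support}
|v\cdot\wt\phi(0)|\leq\gamma(\phi(0);v),\quad v\in\bC^d.
\end{equation}
Finally, the pairs $(\phi,\wt\phi)$ with $\phi(0)$ in a given compact subset of $\Omega$ form a compact set for uniform convergence on $\ol\bD$. Indeed, (iii) provides convergent subsequences. A limit maps $\bD$ into $\Omega$ by \eqref{Eq:peak} and Hurwitz's theorem, and it has a left inverse by Montel's theorem. In particular, $\phi_{z,v}$ and its dual map depend continuously on $(z,v)$, and the sets $\{x\in\Omega:c^*(z,x)\leq t\}$ are compact for $t<1$.

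\section{From Gelfand transforms to totally geodesic submanifolds}\label{S:geod}

We first show that the characters of $\A_V$ must fill out the boundary circle of any geodesic meeting $V$ twice. The argument is that of \cite[Section 4]{KM}, which rests on an idea of Thomas \cite{thomas}. We perturb the left inverse so as not to need its continuity at the boundary.

\begin{theorem}\label{T:gelfand}
Let $V\subset\Omega$ be a non-empty set with $X_V\cap\Omega=V$. If the Gelfand transform of $\A_V$ is isometric, then $V$ is totally geodesic.
\end{theorem}
\begin{proof}
Let $\phi$ be a geodesic with $\phi(0),\phi(t)\in V$, where $0<t<1$. Since $X_V$ is polynomially convex, it suffices to prove that $\phi(\bT)\subset X_V$. Suppose that $\phi(\tau_0)\notin X_V$ for some $\tau_0\in\bT$, and put
\[
Q_\eps(x,\tau)=(x-\phi(\tau))\cdot\wt\phi(\tau)-\eps\tau.
\]

For small $\eps>0$, this function has no zero on $\ol\Omega\times\bT$. Otherwise $(x-\zeta)\cdot N(\zeta)=s$ for some $x\in\ol\Omega$, $\zeta\in\partial\Omega$ and small $s>0$. Then $x$ is close to $\zeta$ by \eqref{Eq:peak} and compactness. Taylor's formula and \eqref{Eq:hess} give $r(x)\geq2s-Cs^2>0$, which is absurd.

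The winding number of $Q_\eps(x,\cdot)$ is thus constant for $x$ near $\ol\Omega$. For small $\eps$ it equals $1$, as we see by taking $x=\phi(0)$. Hence the unique zero $L_\eps(x)\in\bD$ of $Q_\eps(x,\cdot)$ is a holomorphic function of $x$ near $\ol\Omega$. Moreover, $L_\eps\to L_\phi$ pointwise on $\Omega$ as $\eps\to0$.

By \eqref{Eq:peak}, the function $Q_0(\cdot,\tau_0)$ has no zero on $X_V$. So there is a small closed disc $\Delta$ centred at $\tau_0$, missing $0$ and $t$, such that $L_\eps(X_V)\subset\bD\setminus\Delta$ for all small $\eps$. Let $g:\bD\setminus\Delta\to\bD$ be a Riemann map with $g(0)=0$. The Schwarz lemma gives $|g(t)|>t$. Take $\eps$ small and apply the Oka--Weil theorem to $g\circ L_\eps$ on $X_V$. We obtain a polynomial $q$ with $\max_{X_V}|q|<1$ whose values at $\phi(0)$ and $\phi(t)$ are at pseudohyperbolic distance greater than $t$. By assumption, $q$ agrees on $V$ with a holomorphic function $F:\Omega\to\bD$. Then $F\circ\phi$ violates the Schwarz--Pick lemma.
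\end{proof}

For analytic subvarieties and $C^3$ boundaries, the next fact is also found in \cite[Section 4]{KM}.

\begin{lemma}\label{L:manifold}
Let $V\subset\Omega$ be non-empty, relatively closed and totally geodesic. Then, $V$ is a connected complex submanifold, and $\phi_{z,v}(\bD)\subset V$ whenever $z\in V$ and $0\neq v\in T_zV$.
\end{lemma}
\begin{proof}
For $z\in V$, let $T_z$ consist of $0$ and of the vectors $v\neq0$ with $\phi_{z,v}(\bD)\subset V$. This set is invariant under complex scalars. Suppose that $x_n,y_n\in V$ tend to $z$ and that $(y_n-x_n)/t_n\to v\neq0$, where $t_n>0$. We claim that
\begin{equation}\label{Eq:chord}
v\in T_z\quad\text{and}\quad\dist\big(\tfrac12(x_n+y_n),V\big)=O(t_n^2).
\end{equation}
Choose geodesics $\phi_n$ with $\phi_n(0)=x_n$ and $\phi_n(s_n)=y_n$, where $s_n>0$. Cauchy's estimates for $L_{\phi_n}$ and $\phi_n$ give $s_n=O(t_n)$ and $y_n-x_n=s_n\phi_n'(0)+O(t_n^2)$. A subsequence of $(\phi_n)$ converges to a geodesic $\phi$ in $V$, and $v$ is a positive multiple of $\phi'(0)$. Also, $\phi_n(s_n/2)=\frac12(x_n+y_n)+O(t_n^2)$. The claim follows.

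Let $v,w\in T_z$ be linearly independent. Then $V$ contains points $z+v/n+O(n^{-2})$ and $z+w/n+O(n^{-2})$. By \eqref{Eq:chord} it contains points $z+(v+w)/(2n)+O(n^{-2})$, and a second application gives $v+w\in T_z$. Thus, $T_z$ is a complex subspace.

The map $v\mapsto\phi_{z,v}(\gamma(z;v))$, sending $0$ to $z$, is a continuous bijection of $\{v\in T_z:\gamma(z;v)<1\}$ onto $V$. It is proper, because the image of $v$ is at M\"obius distance $\gamma(z;v)$ from $z$. Hence $V$ is a connected topological manifold, and $m=\dim T_z$ does not depend on $z$.

Let $\pi$ be the orthogonal projection onto $T_z$. By \eqref{Eq:chord}, we have $|x-y|\leq2|\pi x-\pi y|$ for $x,y\in V$ near $z$. By invariance of domain, $V$ is near $z$ the graph of a Lipschitz map $G$ on an open subset of $T_z$. At a point $x$ of this graph, $\pi$ is injective on $T_x$, so $T_x$ is the graph of a complex linear map. By \eqref{Eq:chord}, this linear map is the derivative of $G$ at $\pi x$. Therefore $G$ is holomorphic and $T_x=T_xV$.
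\end{proof}

\section{Totally geodesic sets are retracts}\label{S:retract}

The dual maps of the geodesics in $V$ extend covectors on $V$ to covectors on $\Omega$ with the same norm. Our goal is to prove that this extension procedure is linear and holomorphic. The retraction will then be built from its adjoint.

\subsection{Variations of geodesics}

With a $C^2$ boundary we cannot rely on smooth dependence of geodesics on parameters. We use instead a quantitative form of Lempert's uniqueness argument. Let $\|\cdot\|_2$ be the norm of the Hardy space $H^2$ on the disc. Recall that a scalar function $F\in H^2$ satisfies
\begin{equation}\label{Eq:riesz}
\|F\|_2\leq|F(0)|+\sqrt2\min\{\|\re F\|_{L^2(\bT)},\|\im F\|_{L^2(\bT)}\}.
\end{equation}

\begin{lemma}\label{L:stability}
Every geodesic has a neighbourhood $U$ in the uniform norm with the following property. For all geodesics $\phi,\psi\in U$, the differences $f=\phi-\psi$ and $g=\wt\phi-\wt\psi$ satisfy
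\[
\|g\|_2\lesssim\|f\|_2\quad\text{and}\quad\|f\|_2^2\lesssim|f(0)|^2+|f'(0)\cdot g(0)|+|\psi'(0)\cdot g(0)|^2,
\]
with constants that depend only on $U$.
\end{lemma}
\begin{proof}
On $\bT$, write $\wt\phi=\tau pN(\phi)$ and $\wt\psi=\tau qN(\psi)$. If $U$ is small, then $p$ and $q$ are uniformly bounded above and below. Since $N$ is of class $C^1$, on $\bT$ we have
\[
g=(1-q/p)\wt\phi+\tau q(N(\phi)-N(\psi))=(1-q/p)\wt\phi+O(|f|).
\]
With $u_\phi$ as in \eqref{Eq:u}, it follows that $u_\phi\cdot g=1-q/p+O(|f|)$. This holomorphic function has imaginary part $O(|f|)$ on $\bT$, and its value at the origin is $-f'(0)\cdot\wt\psi(0)$. By \eqref{Eq:riesz} we get $\|1-q/p\|_{L^2(\bT)}\lesssim\|f\|_2$, and the first inequality follows.

Since $r(\phi)=r(\psi)=0$ on $\bT$, Taylor's formula gives
\begin{equation}\label{Eq:taylor}
\begin{split}
\re(f\cdot N(\phi))&=\tfrac14\Hess_\phi(f)+o(|f|^2),\\
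-\re(f\cdot N(\psi))&=\tfrac14\Hess_\phi(f)+o(|f|^2)
\end{split}
\end{equation}
on $\bT$, uniformly as $\|f\|_\infty\to0$. Put $s=f\cdot\wt\phi$. Then $\re(s/\tau)=O(|f|^2)$ on $\bT$, while
\[
s(0)=O(|f(0)|),\qquad s'(0)=-\psi'(0)\cdot g(0)+O(|f(0)|).
\]
Applying \eqref{Eq:riesz} to $(s-s(0))/\tau$, we find
\begin{equation}\label{Eq:s}
\|s\|_2\lesssim|f(0)|+|\psi'(0)\cdot g(0)|+\|f\|_\infty\|f\|_2.
\end{equation}
If $U$ is small, then \eqref{Eq:hess} and \eqref{Eq:taylor} yield constants $c',C'>0$ such that
\[
\re(f\cdot g/\tau)=p\re(f\cdot N(\phi))-q\re(f\cdot N(\psi))\geq c'|f|^2-C'|s|^2
\]
on $\bT$. The mean of the left side is $\re(f'(0)\cdot g(0)+f(0)\cdot g'(0))$. Hence
\[
\|f\|_2^2\lesssim\|s\|_2^2+|f'(0)\cdot g(0)|+|f(0)|\,\|f\|_2.
\]
Insert \eqref{Eq:s}. After shrinking $U$, the terms involving $\|f\|_2$ on the right can be absorbed, and we obtain the second inequality.
\end{proof}

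Fix a relatively closed totally geodesic set $V\subset\Omega$ of dimension $m\geq1$. For $\xi\in T_z^*V$, let $\|\xi\|$ be its norm as a functional on $(T_zV,\gamma(z;\cdot))$. This is a locally Lipschitz function on the holomorphic cotangent bundle $T^*V$. We regard vectors in $\bC^d$ as functionals by means of the bilinear pairing, and we write $T^*V\setminus0$ for the complement of the zero section.

\begin{lemma}\label{L:param}
For each $(z,\xi)\in T^*V\setminus0$, there is a unique geodesic $\phi$ in $V$ such that $\phi(0)=z$ and $\wt\phi(0)|_{T_zV}=\xi/\|\xi\|$. The map
\[
\Phi(z,\xi)=(\phi,\|\xi\|\wt\phi)
\]
from $T^*V\setminus0$ to $H^2\otimes\bC^{2d}$ is locally Lipschitz.
\end{lemma}
\begin{proof}
By \eqref{Eq:support}, the continuous map $v\mapsto\wt{\phi_{z,v}}(0)|_{T_zV}$ sends the unit sphere of $T_zV$ into that of $T_z^*V$. Suppose that two geodesics $\phi,\psi$ in $V$ with $\phi(0)=\psi(0)=z$ give the same functional. Then $(L_\phi\circ\psi)'(0)=\psi'(0)\cdot\wt\phi(0)=1$, so $L_\phi\circ\psi$ is the identity. This means that $(\psi-\phi)\cdot\wt\phi=0$, and so $\psi=\phi$ on $\bT$ by \eqref{Eq:peak}. Our map between spheres is thus injective, and it is surjective by invariance of domain. This proves the first statement. By compactness and uniqueness, $\phi$ depends continuously on $(z,\xi)$ in the uniform norm.

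Now work in a local holomorphic trivialization of $T^*V$. Take two points at distance $\delta$ from each other, both near a given point of $T^*V\setminus0$. Let $\phi,\psi$ be their geodesics, let $f,g$ be as in Lemma \ref{L:stability}, and put $z=\phi(0)$. Then $f(0)=O(\delta)$, and the restriction of $g(0)$ to $T_zV$ is $O(\delta)$. Both $f'(0)$ and $\psi'(0)$ lie within $O(\delta)$ of $T_zV$. Consequently,
\[
|\psi'(0)\cdot g(0)|\lesssim\delta,\qquad|f'(0)\cdot g(0)|\lesssim\delta(|f'(0)|+|g(0)|+\delta).
\]
Lemma \ref{L:stability} gives $\|f\|_2^2\lesssim\delta\|f\|_2+\delta^2$, whence $\|f\|_2+\|g\|_2\lesssim\delta$.
\end{proof}

\subsection{Linearity of the extension of covectors}

In the notation of Lemma \ref{L:param}, define $E:T^*V\to\bC^d$ by
\[
E(z,\xi)=\|\xi\|\wt\phi(0),\qquad E(z,0)=0.
\]
Thus $E(z,\xi)$ is an extension of $\xi$ to $\bC^d$ with the same norm. Applying \eqref{Eq:cov} to rotations shows that $E(z,\lambda\xi)=\lambda E(z,\xi)$ for $\lambda\in\bC$.

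The next result is the heart of the matter. Two of its ingredients, the lifting of geodesics to the cotangent bundle and the use of Jacobians that are holomorphic along a family of discs, have been used in Morera-type problems \cite{BTZ,agranovsky}.

\begin{theorem}\label{T:linear}
The map $E$ is holomorphic on $T^*V$ and linear on each fibre.
\end{theorem}
\begin{proof}
By Rademacher's theorem for maps into a Hilbert space \cite[Chapter 6]{BL}, the map $\Phi$ is differentiable almost everywhere. Fix a point of differentiability $(z,\xi)$, with geodesic $\phi$, and write $\|\xi\|\wt\phi=\tau pN(\phi)$ on $\bT$. Let
\[
(X_i,Y_i)\in H^2\otimes\bC^{2d},\quad1\leq i\leq4m,
\]
be the partial derivatives of $\Phi$ at this point, in real local coordinates.

All the geodesics involved lie in $V$, so $X_i(\tau)\in T_{\phi(\tau)}V$ for $\tau\in\bD$. Hence the minors of order $m+1$ of the matrix with columns $X_i$ vanish on $\bD$, and thus almost everywhere on $\bT$. In other words, the complex span $S(\tau)$ of the vectors $X_i(\tau)$ has dimension at most $m$ for almost every $\tau\in\bT$.

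Next, we differentiate the boundary conditions. Along a suitable sequence $t\to0$, the difference quotients defining $(X_i,Y_i)$ converge almost everywhere on $\bT$. Write $(\phi_t,\tau p_tN(\phi_t))$ for the corresponding values of $\Phi$. We have $r(\phi_t)=0$ and
\[
\tau p_tN(\phi_t)-\tau pN(\phi)=\tau(p_t-p)N(\phi_t)+\tau p(N(\phi_t)-N(\phi)).
\]
Divide by $t$ and pass to the limit. Almost everywhere on $\bT$, we obtain
\begin{equation}\label{Eq:jacobi}
\re(X_i\cdot N(\phi))=0,\qquad Y_i-\tau p\,DN(\phi)X_i\in\bR\,\tau N(\phi),
\end{equation}
where $DN$ is the real differential of $N$.

The vectors $X_i(0)$ span $T_zV$, so one of the functions $X_i\cdot\wt\phi\in H^2$ is non-zero at the origin. It is then non-zero almost everywhere on $\bT$. Thus, for almost every $\tau\in\bT$, the real functional $X\mapsto\re(X\cdot N(\phi(\tau)))$ is non-zero on the complex space $S(\tau)$. Its kernel there has real dimension at most $2m-1$. By \eqref{Eq:jacobi}, the vectors $(X_i(\tau),Y_i(\tau))$ therefore lie in a \emph{real} subspace of dimension at most $2m$.

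It follows that all minors of order $2m+1$ of the matrix with columns $(X_i,Y_i)$ vanish almost everywhere on $\bT$. These minors belong to $H^{2/(2m+1)}$, so they vanish identically. In particular, the \emph{complex} span of the vectors $(X_i(0),Y_i(0))$ has dimension at most $2m$.

The real span of these vectors is the range $W$ of the differential of
\[
\iota:T^*V\to V\times\bC^d,\quad\iota(z,\xi)=(z,E(z,\xi)).
\]
The holomorphic map $\pi(z,\eta)=(z,\eta|_{T_zV})$ is a left inverse of $\iota$, so $W$ has real dimension $4m$. We conclude that $W$ is a complex subspace. The differential of $\iota$ is the inverse of the complex linear bijection $d\pi|_W$, and hence it is complex linear.

We have shown that the locally Lipschitz map $E$ satisfies the Cauchy--Riemann equations almost everywhere on $T^*V\setminus0$. It is therefore holomorphic there. Being continuous across the zero section, it is holomorphic on $T^*V$. Finally, an entire map that is homogeneous of degree one is linear.
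\end{proof}

\subsection{The retraction}

We can now carry out in every dimension the construction that Lempert used for a single geodesic.

\begin{theorem}\label{T:retract}
Let $V\subset\Omega$ be non-empty, relatively closed and totally geodesic. Then, there is a holomorphic retraction $R:\Omega\to V$ whose fibres are intersections of $\Omega$ with affine subspaces.
\end{theorem}
\begin{proof}
We may assume that $V$ is not a point. By Theorem \ref{T:linear}, the formula
\[
\xi(P_zx)=E(z,\xi)\cdot x,\quad\xi\in T_z^*V,\ x\in\bC^d,
\]
defines a linear projection $P_z$ of $\bC^d$ onto $T_zV$ that depends holomorphically on $z\in V$. Let
\[
\Sigma=\{(x,z)\in\Omega\times V:P_z(x-z)=0\}.
\]
This set is closed in $\Omega\times V$. It can be identified with an open subset of the holomorphic vector bundle $\ker P$ over $V$, so it is a complex manifold of pure dimension $d$. We show that the map $\Pi:\Sigma\to\Omega$ given by $\Pi(x,z)=x$ is biholomorphic.

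Let $(x,z)\in\Sigma$ and let $\phi$ be any geodesic in $V$ with $\phi(\sigma)=z$. By \eqref{Eq:cov}, the vector $\wt\phi(\sigma)$ lies in the range of $E(z,\cdot)$. Hence $(x-z)\cdot\wt\phi(\sigma)=0$, which says that
\begin{equation}\label{Eq:level}
L_\phi(x)=L_\phi(z).
\end{equation}
If $(x,z')\in\Sigma$ with $z'\neq z$, then \eqref{Eq:level} applied to the geodesic through $z$ and $z'$ gives $L_\phi(z)=L_\phi(z')$, which is impossible. Thus, $\Pi$ is injective. Next, fix $a\in V$. If $z\neq a$, apply \eqref{Eq:level} to a geodesic through $z$ with $\phi(0)=a$. We get
\[
c^*(a,z)=|L_\phi(z)|=|L_\phi(x)|\leq c^*(a,x),
\]
and so $\Pi$ is proper.

An injective holomorphic map between manifolds of the same dimension is biholomorphic onto an open set. The range of $\Pi$ is also closed and non-empty, so it is $\Omega$. Write $\Pi^{-1}(x)=(x,R(x))$. Since $(z,z)\in\Sigma$ for $z\in V$, the map $R$ is a retraction. Its fibre over $z$ is $\Omega\cap(z+\ker P_z)$.
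\end{proof}

\begin{corollary}\label{C:main}
For a non-empty relatively polynomially convex set $V\subset\Omega$, statements {\rm (i)--(iv)} of Theorem \ref{T:main2} are equivalent.
\end{corollary}
\begin{proof}
(i) $\Rightarrow$ (ii): By Subsection \ref{SS:quot}, the Gelfand transform of $\A_V$ is isometric and $X_V\cap\Omega=\widehat V\cap\Omega=V$. Apply Theorem \ref{T:gelfand}.

(ii) $\Rightarrow$ (iii): The set $V$ is relatively closed, so Theorem \ref{T:retract} applies.

(iii) $\Rightarrow$ (iv): Compose with the retraction.

(iv) $\Rightarrow$ (i): This is immediate.
\end{proof}

We also obtain a statement about isometries.

\begin{corollary}\label{C:isometry}
Let $\Omega'$ be a bounded convex domain and let $J:\Omega'\to\Omega$ be a holomorphic isometry for the Carath\'eodory distances. Then, $J$ has a holomorphic left inverse.
\end{corollary}
\begin{proof}
The domain $\Omega'$ is complete, and any two of its points lie on a geodesic by Lempert's theorem for convex domains. Since $J$ carries geodesics to geodesics, $V=J(\Omega')$ is relatively closed and totally geodesic. By Lemma \ref{L:manifold}, the map $J$ is a holomorphic homeomorphism onto a manifold, and so it is biholomorphic onto $V$. Take $J^{-1}\circ R$, with $R$ as in Theorem \ref{T:retract}.
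\end{proof}

\section{An isometric Gelfand transform that is not completely isometric}\label{S:example}

In this section we prove Theorem \ref{T:main3}. The domain will protrude slightly from the cylinder $\bB\times\bC$ near three circles, in such a way that no single projection pushes all three protrusions back into $\bB$. To extend a function, we split it into three pieces and push each piece in its own direction. The directions have to depend on the function.

\subsection{The domain}

Let $\omega=e^{2\pi i/3}$. For $j=1,2,3$, consider the orthonormal basis of $\bC^2$ given by
\[
\zeta_j=\tfrac15(4\omega^j,3\omega^{-j}),\qquad n_j=\tfrac15(-3\omega^j,4\omega^{-j}).
\]
We have $\zeta_1+\zeta_2+\zeta_3=0$. The vectors $\zeta_j$ are pairwise linearly independent, and so are the vectors $n_j$. For $0<\eta<1$, define a norm on $\bC^2\times\bC$ by
\[
\|(z,w)\|_\eta=\min\Big\{|y|+\sum_j|t_j|:\ z=y+(1+\eta)\sum_jt_j\zeta_j,\ \ w=\sum_jt_j\Big\},
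\]
and let $\Omega_\eta$ be its open unit ball. Taking $t_j=w/3$ shows that $\|(z,w)\|_\eta\leq|z|+|w|$. On $\Omega_\eta$ we have $|w|<1$ and $|z|<1+\eta$. For $w\neq0$, put
\[
\theta(z,w)=\min_j\Big|z-\frac{w}{|w|}\zeta_j\Big|.
\]
Our first lemma locates the protrusions.

\begin{lemma}\label{L:domain}
There is $c_0>0$ such that, for all small $\eta$, we have $\|(z,0)\|_\eta=|z|$ and
\[
1-|z|\geq|w|\big(c_0\theta(z,w)^2-2\eta\big),\quad(z,w)\in\Omega_\eta,\ w\neq0.
\]
\end{lemma}
\begin{proof}
There is $0<\beta<1$ such that, for each unit vector $\xi$, at most one of the numbers $b_k=\ip{\zeta_k,\xi}$ has modulus greater than $\beta$. Let $c=(1-\beta)/4$ and $\eta\leq c$. Given $\xi$, choose $j$ with $|b_k|\leq\beta$ for $k\neq j$, and set $a=c(1-b_j)-\eta b_j$. Then $(1+\eta)b_j+a=(1-c)b_j+c\in\ol\bD$. For $k\neq j$ we have $|(1+\eta)b_k+a|\leq\beta+2\eta+2c\leq1$. Hence
\[
|\ip{z,\xi}+aw|\leq\|(z,w)\|_\eta,
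\]
and the first statement follows.

For the second, multiply $(z,w)$ by a unimodular scalar so that $w>0$, and choose $\xi$ with $z=|z|\xi$. Put $s=1-|z|$. Taking real parts above, we get
\[
s\geq w\re a\geq w\big(\tfrac c2|\xi-\zeta_j|^2-\eta\big).
\]
In particular $s\geq-\eta$. Since $\theta^2\leq2|\xi-\zeta_j|^2+2s^2$, we deduce that
\[
s+\tfrac c2ws^2\geq w\big(\tfrac c4\theta^2-\eta\big).
\]
The left side is at most $2s$ if $s\geq0$, and at most $s+\eta w$ if $s<0$. We may therefore take $c_0=c/8$.
\end{proof}

\subsection{Functions with positive real part}

Let $\cP$ be the set of holomorphic functions $h$ on $\bB$ with $\re h>0$ and $h(0)=1$. It is compact for locally uniform convergence. For $h\in\cP$, put
\[
W_h(z)=\frac{\re h(z)}{1-|z|^2}.
\]
If $z,\xi\in\bB$ are at pseudohyperbolic distance $t$, then the Schwarz--Pick lemma gives $|h(\xi)-h(z)|\leq\frac{2t}{1-t}\re h(z)$. By the usual formula for $1-t^2$, this implies
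\begin{equation}\label{Eq:SP}
|h(\xi)-h(z)|\leq4W_h(z)\frac{|1-\ip{z,\xi}|^2}{1-|\xi|^2}.
\end{equation}
From the Schwarz lemma, \eqref{Eq:SP} and Cauchy's estimates, we also have
\begin{equation}\label{Eq:W}
W_h\geq\tfrac14,\qquad(1-|z|^2)|h(z)|\leq4,\qquad|h|+|h'|\lesssim W_h.
\end{equation}
By Harnack's inequality, $W_h(y)\lesssim W_h(z)$ when $|y-z|\leq(1-|z|)/2$. All these constants are absolute.

We split $h$ by the standard device of applying a Bergman projection to a partition of unity. What matters is that the pieces obey the same pointwise gradient bound as $h$.

\begin{lemma}\label{L:split}
There are $\rho,C>0$ with the following property, where $U_j$ denotes the open $\rho$-neighbourhood of $\ol\bD\zeta_j$ in $\bC^2$. Every $h\in\cP$ can be written on $\bB$ as $h_1+h_2+h_3$, in such a way that for each $k$:
\begin{enumerate}[{\rm (i)}]
\item $h_k$ is holomorphic on $\bB\cup\bigcup_{j\neq k}U_j$;
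\item $|h_k'|+|h_k''|\leq C$ on $U_j$ for $j\neq k$;
\item $|h_k'|\leq CW_h$ on $\bB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be normalized volume measure on $\bB$, and let
\[
(Pf)(z)=3\int_\bB\frac{f(\xi)(1-|\xi|^2)}{(1-\ip{z,\xi})^4}\,d\nu(\xi).
\]
This operator reproduces bounded holomorphic functions \cite[Section 7.1]{rudin1980}. By \eqref{Eq:W} and dominated convergence, it reproduces every $h\in\cP$. Choose a smooth partition of unity $\chi_1,\chi_2,\chi_3$ on $\bC^2$ with $\chi_k=1$ near the circle $\bT\zeta_k$, and put $h_k=P(\chi_kh)$. Let $j\neq k$. If $\rho$ is small, then $|\ip{z,\xi}|$ is bounded by a constant less than $1$ for $z\in U_j$ and $\xi\in\ol\bB\cap\operatorname{supp}\chi_k$. This gives (i) and (ii).

For (iii), fix $z\in\bB$ and write $\chi=\chi_k$. We use the inequalities
\[
|\xi-z|^2\leq2|1-\ip{z,\xi}|,\qquad1-|\xi|^2\leq2|1-\ip{z,\xi}|,
\]
together with the fact that $I(z)=\int_\bB|1-\ip{z,\xi}|^{-5/2}d\nu(\xi)$ is bounded on $\bB$ \cite[Proposition 1.4.10]{rudin1980}.

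First, $|(P\chi)'(z)|\lesssim1$. Indeed, $\chi$ is the sum of its quadratic Taylor polynomial at $z$ and a remainder $O(|\xi-z|^3)$. The operator $P$ sends the former to a polynomial of bounded degree with bounded coefficients. The latter contributes $O(I(z))$ to the derivative at $z$. Now write
\[
\chi h=\chi(z)h+h(z)(\chi-\chi(z))+(\chi-\chi(z))(h-h(z)),
\]
apply $P$, and differentiate at $z$. The first two terms contribute $O(W_h(z))$ by \eqref{Eq:W}. The third contributes $O(W_h(z)I(z))$ by \eqref{Eq:SP}.
\end{proof}

Next, we choose the directions. For a triple $u=(u_1,u_2,u_3)$ of holomorphic functions on $\bD$, define its \emph{defect} as
\[
D(u)=|u_2(0)-u_1(0)|+|u_3(0)-u_1(0)|+|u_1'(0)+u_2'(0)+u_3'(0)|.
\]
This is a seminorm. Because $\sum_j\zeta_j=0$, it vanishes on the triple $(G(\tau\zeta_j))_j$ for every holomorphic function $G$ on $\bB$. A triple of affine vector fields is called \emph{admissible} if it has the form
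\[
A_j(z)=-3\zeta_j+(\alpha_j+\beta_j\ip{z,\zeta_j})n_j,\quad\alpha_j,\beta_j\in\bC.
\]
Note that $\ip{A_j(z),\zeta_j}=-3$ for all $z$.

\begin{lemma}\label{L:jets}
There is $M>0$ such that, for each $h\in\cP$, there is an admissible triple with $|\alpha_j|,|\beta_j|\leq M$ for which the functions $u_j(\tau)=h'(\tau\zeta_j)A_j(\tau\zeta_j)$ satisfy $D(u)<1/8$.
\end{lemma}
\begin{proof}
For a fixed admissible triple, $D(u)$ depends continuously on $h$. Since $\cP$ is compact, it suffices to achieve $D(u)=0$ for each $h$, with no bound on the coefficients. Let $\ell=h'(0)$, and let $Q$ be the symmetric bilinear form $h''(0)$. Then
\begin{align*}
u_j(0)&=-3\ell(\zeta_j)+\alpha_j\ell(n_j),\\
u_j'(0)&=-3Q(\zeta_j,\zeta_j)+\alpha_jQ(\zeta_j,n_j)+\beta_j\ell(n_j).
\end{align*}

If $\ell\neq0$, then $\ell(n_j)\neq0$ for at least two indices. We use the corresponding $\alpha_j$ to make the numbers $u_j(0)$ equal, and then one $\beta_j$ to make $\sum_ju_j'(0)$ vanish.

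If $\ell=0$, then every $u_j(0)$ is zero. When $Q=0$ there is nothing more to do. Otherwise, the numbers
\[
25\,Q(\zeta_j,n_j)=-12\omega^{2j}Q_{11}+7Q_{12}+12\omega^{-2j}Q_{22},\quad j=1,2,3,
\]
are not all zero, by linear independence of the characters of $\mathbb Z/3\mathbb Z$. A suitable choice of one $\alpha_j$ then gives $\sum_ju_j'(0)=0$.
\end{proof}

\subsection{The extension}

We now assemble the pieces.

\begin{theorem}\label{T:extension}
For all small $\eta>0$, the set $\bB\times\{0\}$ has the extension property in $\Omega_\eta$.
\end{theorem}
\begin{proof}
After composing with M\"obius maps, it suffices to extend each $h\in\cP$ to a holomorphic function on $\Omega_\eta$ with positive real part. Take $h_k$ from Lemma \ref{L:split}, and take $A_k$ and $u_k$ from Lemma \ref{L:jets}. Below, all implied constants are independent of $h$ and $\eta$.

We begin by constructing a correction term. Let
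\[
R_j(z)=\sum_{k\neq j}h_k'(z)(A_k(z)-A_j(z)),\quad z\in U_j.
\]
This function and its gradient are $O(1)$. Put $r_j(\tau)=R_j(\tau\zeta_j)$ for $|\tau|<1+\rho$. The function $G=\sum_kh_k'A_k$ is holomorphic on $\bB$, and $r_j(\tau)=G(\tau\zeta_j)-u_j(\tau)$ on $\bD$. Thus $D(r_1,r_2,r_3)=D(u)<1/8$. The functions
\[
\wt r_j(\tau)=r_j(\tau)-(r_j(0)-r_1(0))-\frac\tau3\sum_kr_k'(0)
\]
have zero defect, and $|\wt r_j-r_j|\leq1/8$ on $\ol\bD$. Hence there is a linear functional $\lambda$ on $\bC^2$ such that
\[
\wt r_j(\tau)=r_1(0)+\tau\lambda(\zeta_j)+\tau^2s_j(\tau),
\]
where $s_j$ is holomorphic and $O(1)$ for $|\tau|<1+\rho$. Let $q_j$ be the homogeneous quadratic polynomial with $q_j(\zeta_k)=\delta_{jk}$, and define
\[
g(z)=r_1(0)+\lambda(z)+\sum_jq_j(z)s_j(\ip{z,\zeta_j}),\quad|z|<1+\rho.
\]
Then $g$ and $g'$ are $O(1)$ for $|z|\leq1+\rho/2$. Moreover $g(\tau\zeta_j)=\wt r_j(\tau)$, so that
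\begin{equation}\label{Eq:correction}
|R_j-g|\leq1/8\quad\text{on }\bT\zeta_j.
\end{equation}

For $(z,w)\in\Omega_\eta$, put $y_k=z+\eta wA_k(z)$ and
\[
H(z,w)=\sum_{k=1}^3h_k(y_k)-\eta wg(z).
\]
We check that each $y_k$ lies in the domain of $h_k$, so that $H$ is holomorphic, and that $\re H>0$. When $w=0$ this is clear, and $H(z,0)=h(z)$. Let $w\neq0$. We will first fix a small number $\theta_0>0$, and then take $\eta$ small in terms of $\theta_0$.

\emph{Case 1: $\theta(z,w)\leq\theta_0$.} Put $\sigma=w/|w|$ and choose $j$ with $|z-\sigma\zeta_j|\leq\theta_0$. For small $\theta_0$ and $\eta$, the points $z,y_1,y_2,y_3$ lie in the convex set $U_j$. We have
\[
w\ip{A_j(z),z}=-3|w|+O(\theta_0|w|),
\]
and $|z|\leq1+2\eta|w|$ by Lemma \ref{L:domain}. Therefore
\[
|y_j|^2\leq1+4\eta|w|-6\eta|w|+O\big((\theta_0+\eta)\eta|w|\big)\leq1-\eta|w|
\]
for small $\theta_0$ and $\eta$. Thus $y_j\in\bB$, so $H(z,w)$ is defined, and $\re h(y_j)\geq\eta|w|/4$ by \eqref{Eq:W}. By Lemma \ref{L:split}(ii),
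\begin{align*}
H(z,w)&=h(y_j)+\sum_{k\neq j}\big(h_k(y_k)-h_k(y_j)\big)-\eta wg(z)\\
&=h(y_j)+\eta w\big(R_j(z)-g(z)\big)+O(\eta^2|w|^2).
\end{align*}
Together with \eqref{Eq:correction}, this gives
\[
\re H(z,w)\geq\eta|w|\big(\tfrac14-\tfrac18-O(\theta_0+\eta)\big).
\]
We now fix $\theta_0$ so that all of the above holds, and the last quantity is positive, for all small $\eta$.

\emph{Case 2: $\theta(z,w)>\theta_0$.} Constants may now depend on $\theta_0$. If $\eta\leq c_0\theta_0^2/4$, then Lemma \ref{L:domain} shows that $z\in\bB$ and $|w|\lesssim1-|z|$. For small $\eta$ it follows that $|y_k-z|\leq(1-|z|)/2$, so $H(z,w)$ is defined. Lemma \ref{L:split}(iii), Harnack's inequality and the bound $W_h\geq1/4$ yield
\[
|H(z,w)-h(z)|\lesssim\eta|w|W_h(z)\lesssim\eta\re h(z).
\]
Hence $\re H(z,w)>0$ once $\eta$ is small enough.

None of the restrictions on $\eta$ depends on $h$, and the proof is complete.
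\end{proof}

It remains to round off the domain while keeping the protrusions.

\begin{corollary}\label{C:example}
For each $d\geq3$, there is a strictly convex norm on $\bC^d$ with the properties stated in Theorem \ref{T:main3}. Moreover, the Gelfand transforms of $\A_V$ and $\M_V$ are isometric but not completely isometric.
\end{corollary}
\begin{proof}
Let $d=3$. Fix $\eta$ as in Theorem \ref{T:extension}, put $\eps=\eta/5$, and define
\[
\|(z,w)\|^2=(1-\eps)\|(z,w)\|_\eta^2+\eps\big((|z|+|w|)^2+|w|^2\big).
\]
The norm $((|z|+|w|)^2+|w|^2)^{1/2}$ is strictly convex. Indeed, equality in its triangle inequality forces equality in the triangle inequalities for $z$ and for $w$, and forces the two pairs $(|z|,|w|)$ to be proportional. Hence $\|\cdot\|$ is a strictly convex norm. It dominates $\|\cdot\|_\eta$ and satisfies $\|(z,0)\|=|z|$. Its open unit ball $\Omega$ therefore lies between $V=\bB\times\{0\}$ and $\Omega_\eta$, and $V$ has the extension property in $\Omega$. In particular, both Gelfand transforms are isometric.

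Suppose that the row-valued function $(z,0)\mapsto z$ has a holomorphic extension $F:\Omega\to\ol\bB$. Then $F'(0)(z,w)=z+wa$ for some $a\in\bC^2$, and the Schwarz lemma gives $|z+wa|\leq\|(z,w)\|$. The points $x_j=((1+\eta)\zeta_j,1)$ satisfy $\|x_j\|_\eta\leq1$, so $\|x_j\|^2\leq1+9\eps<(1+\eta)^2$. On the other hand, since $\sum_j\zeta_j=0$,
\[
\frac13\sum_j|(1+\eta)\zeta_j+a|^2=(1+\eta)^2+|a|^2.
\]
This is a contradiction, so $V$ does not have the complete extension property.

The same argument shows that the row $(z_1,z_2)$ has quotient norm greater than $1$. Every character sends this row into $\ol\bB$, because $\ip{z,\xi}$ has quotient norm $|\xi|$ for each $\xi\in\bC^2$. Thus neither Gelfand transform is completely isometric.

For $d>3$, use the strictly convex norm $(\|x\|^2+|x'|^2)^{1/2}$ on $\bC^3\times\bC^{d-3}$. Its unit ball retracts onto $\Omega\times\{0\}$, so all the conclusions persist.
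\end{proof}

The set $V$ above is relatively polynomially convex, so it is totally geodesic by \cite[Section 2]{KM}. Hence strict convexity cannot replace the hypotheses on $\Omega$ in either Theorem \ref{T:main1} or Theorem \ref{T:main2}. Our arguments do not decide the intermediate case of strictly convex domains with $C^1$ boundary.

\end{document}
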